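# Classical symmetric spaces in Grassmannians: a proof without the list

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neretin showed that every classical pseudo-Riemannian symmetric space is a space of pairs of complementary subspaces, of one of five kinds, and is therefore open in a Grassmannian or in a product of two. His proof identifies 54 series one at a time and relies on Berger's classification. We give a short proof that does neither. We adjoin the involution to the associative algebra that defines the group. A Klein four-group permutes the simple factors of the new algebra, and its five subgroups give Neretin's five lists.

## 1. The theorem

Let $V\ne0$ be an $n$-dimensional right vector space over $\mathbb K=\mathbb R,\mathbb C$ or $\mathbb H$. A *form* is nondegenerate, linear in its first variable, and of one of seven types: symmetric or alternating over $\mathbb R$ or $\mathbb C$, Hermitian over $\mathbb C$ or $\mathbb H$, or skew-Hermitian over $\mathbb H$. Real symmetric forms also count as Hermitian. The *classical groups* are the groups $\mathrm{GL}(V)$ and the isometry groups $\mathrm U(B)$ of forms. We write $\mathrm{Gr}_m$ for the Grassmannian of $m$-dimensional subspaces, and $\mathrm{Lag}(B)$ for that of $B$-isotropic subspaces of dimension $n/2$.

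A *semi-involution* is a linear or (over $\mathbb C$) antilinear map $J$ with $J^2=\pm1$.

A *model* consists of $V$, an integer $m$, and one of the five structures in the table. Its *points* are the ordered pairs $(Q_1,Q_2)$ with $V=Q_1\oplus Q_2$ and $\dim Q_1=m$ that satisfy the stated condition. The set $S$ of points is required to be nonempty.

| List | Structure | Condition | $Y$ | $\widehat G$ |
|---|---|---|---|---|
| 1 | $B$, $J$ and $D$ | all three below | $\mathrm{Lag}(B)$ | $\mathrm U(B)$ |
| 2 | a form $B$ | $Q_1,Q_2$ are $B$-isotropic | $\mathrm{Lag}(B)^2$ | $\mathrm U(B)^2$ |
| 3 | a semi-involution $J$ | $JQ_1=Q_2$ | $\mathrm{Gr}_m$ | $\mathrm{GL}(V)$ |
| 4 | a form $D$ | $Q_1\perp_D Q_2$ | $\mathrm{Gr}_m$ | $\mathrm{GL}(V)$ |
| 5 | none | none | $\mathrm{Gr}_m\times\mathrm{Gr}_{n-m}$ | $\mathrm{GL}(V)^2$ |

In List 1 the data must be *consistent*. This means that, up to nonzero central constants, $D(v,w)$ equals $B(v,Jw)$, and $B(Jv,Jw)$ equals $B(v,w)$, or its conjugate if $J$ is antilinear. The condition on $D$ then follows from the other two.

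Let $G$ be the group of linear automorphisms of $V$ preserving the structure. It lies in $\widehat G$, diagonally in Lists 2 and 5. To a point we attach the operator $t$ equal to $1$ on $Q_1$ and to $-1$ on $Q_2$. The stabilizer of the point is the centralizer of $t$ in $G$.

A *classical pair* $(\mathfrak g,\sigma)$ is a real semisimple Lie algebra with an automorphism of order two, such that $\mathfrak g_{\mathbb C}$ has no exceptional summand and $\mathfrak g$ has no nonzero proper $\sigma$-stable ideal. Without the last condition one obtains products of such pairs.

**Theorem** (Neretin [N]).

**(a)** *Every classical symmetric space is an orbit in a model, up to centre, coverings and components. Precisely, every classical pair is isomorphic to $([\operatorname{Lie}G,\operatorname{Lie}G],\operatorname{Ad}t)$ for some point of some model.*

**(b)** *In every model, $G$ is a product of classical groups, and $S$ is a finite union of orbits $G/H_i$, each a pseudo-Riemannian symmetric space. There is one orbit unless $D$ is present and Hermitian. In that case the orbits are classified by the signature of $D|_{Q_1}$.*

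**(c)** *Map $S$ to $Y$ by taking $Q_1$ in Lists 1, 3, 4, and $(Q_1,Q_2)$ in Lists 2, 5. This map is injective and is an open embedding on each $G/H_i$. The closure $X$ of its image is a union of components of $Y$, and $X\setminus S$ has measure zero. The stabilizer $G^*\supset G$ of $X$ in $\widehat G$ has index at most two and is transitive on $X$.*

**(d)** *The natural unitary representation of $G^*$ on $L^2(X)$, a degenerate principal series representation, restricts to $G$ as $\bigoplus_iL^2(G/H_i)$.*

Section 5 determines exactly when there are several orbits and when $X\neq Y$. The distinction between $X$ and $Y$ is not made in [N], but it is needed: $\mathrm O(1,1)/\mathrm{GL}(1,\mathbb R)$ has two points, while its $Y$ has four.

### Earlier proofs and what is new

Neretin [N] goes through the types of semi-involutions and of consistent pairs and identifies the resulting 54 series. Completeness comes from comparison with Berger's classification [Be].

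The most recent treatment I know is that of Chen and Leung [CL]. They find the 54 series inside fixed loci of involutions on He's compactifications of classical groups [H]. They treat four families, subdivided into nine, and also take the list from Berger.

Makarevich [M] classified open symmetric orbits in symmetric $R$-spaces. Bertram [B] constructs such orbits from Jordan triple systems, and reaches the classical spaces through classification. Bertram and Kinyon [BK] treat the group case uniformly.

What is new here is the proof of (a), which **constructs the model from the symmetric space**. It uses no classification of real forms or of symmetric pairs, and it identifies no individual series. The construction (§3) is the same for all three division algebras and all types of forms. Its only cases are the five in the statement.

Several ingredients are old. Describing classical groups and their automorphisms by algebras with involution is due to Weil [W], and Lemma 1 is his correspondence supplemented by a Sylow argument for triality. The triples of §2 are the algebras with two commuting involutions that Bertram and Bieliavsky [BB] use to construct Lie triple systems. The conjugacy class of the element $s$ in §3 is Cartan's embedding of $G/H$. The deduction of (c) and (d) from the models follows [N].

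### Textbook facts used

**(F1)** (Wedderburn.) A finite-dimensional unital real algebra with zero radical is a product of algebras $\operatorname{End}_{\mathbb K}V$.

**(F2)** (Skolem–Noether; see [KMRS, Ch. I].) Every anti-involution of the real algebra $\operatorname{End}_{\mathbb K}V$ is the adjoint map of a form. A nondegenerate bilinear or sesquilinear pairing is determined by its adjoint map up to a central constant. Every automorphism is conjugation by a linear or antilinear map $J$. If the automorphism is involutive, then $J^2$ is a central scalar commuting with $J$, so $J$ rescales to a semi-involution.

**(F3)** (Sylvester, Witt; see [D].) Hermitian forms are classified by signature, and forms of each other type by dimension. The group $\mathrm U(B)$ is transitive on $\mathrm{Lag}(B)$. We also use that $\mathrm{Gr}_m$ is connected, and that $\mathrm{Lag}(B)$ is connected unless $B$ is symmetric bilinear. In that case it has two components, the orbits of $\mathrm{SO}(B)$, and $Q,Q'$ lie in the same one exactly when $\dim Q-\dim(Q\cap Q')$ is even.

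**(F4)** ([J, Ch. IX].) The automorphisms of $\mathfrak{sl}_k(\mathbb C)$ are generated by conjugations and $x\mapsto-x^{\mathsf T}$. Those of $\mathfrak{sp}_k(\mathbb C)$ ($k$ even) and $\mathfrak{so}_k(\mathbb C)$ ($k\ge7$) are conjugations by isometries, except that for $\mathfrak{so}_8$ these form a subgroup of index 3.

## 2. From Lie algebras to associative algebras

A *triple* $(A,*,\sigma)$ is a finite-dimensional unital real algebra $A\neq0$ with an anti-involution $*$ and an involutive automorphism $\sigma$ commuting with it, such that no nonzero proper ideal is stable under both. Put
$$\mathrm U(A)=\{g\in A:g^*g=1\},\qquad \mathfrak u(A)=\{x\in A:x^*=-x\}=\operatorname{Lie}\mathrm U(A).$$

**Lemma 1.** *Every classical pair is isomorphic to $([\mathfrak u(A),\mathfrak u(A)],\sigma)$ for some triple.*

*Proof.* Each simple summand of $\mathfrak g_{\mathbb C}$ is the derived algebra of the skew elements in one of the following algebras, and generates that algebra:

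- $M_k(\mathbb C)^2$ with $(x,y)^*=(y^{\mathsf T},x^{\mathsf T})$, for $\mathfrak{sl}_k$, $k\ge3$;
- $M_k(\mathbb C)$ with the standard symplectic adjoint, for $\mathfrak{sp}_k$, $k\ge2$ even;
- $M_k(\mathbb C)$ with transposition, for $\mathfrak{so}_k$, $k\ge7$.

Let $\widetilde A$ be the product of these algebras, one for each summand. Let $M$ be the group of linear and antilinear automorphisms of $\mathfrak g_{\mathbb C}$. Let $N$ be the subgroup of those that extend to $(\widetilde A,*)$. Extensions are unique, because $\mathfrak g_{\mathbb C}$ generates $\widetilde A$.

The group $N$ contains entrywise conjugation and the permutations of equal summands. By (F4) it contains a subgroup of index 1 or 3 in the automorphism group of each summand. Hence $[M:N]$ is odd.

Let $\tau$ be the conjugation of $\mathfrak g_{\mathbb C}$ fixing $\mathfrak g$. The group $\langle\sigma,\tau\rangle$ has order four, so it fixes a point of $M/N$. After conjugating in $M$, we may therefore assume that $\sigma,\tau\in N$. Their extensions are commuting involutions, by uniqueness. Then $A=\widetilde A^{\tau}$ is stable under $*$ and $\sigma$, and $[\mathfrak u(A),\mathfrak u(A)]=\mathfrak g$.

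If an ideal $I\subset A$ is stable under $*$ and $\sigma$, then $I_{\mathbb C}$ is a product of some of the listed algebras. The $\sigma$-stable ideal $I\cap\mathfrak g$ complexifies to the sum of the corresponding summands. Hence $I=0$ or $I=A$. ∎

## 3. Adjoining the involution

Together with Lemma 1, the following proves (a).

**Proposition 2.** *For every triple there are a model, a point of it, and an isomorphism $\mathrm U(A)\to G$ that carries $\sigma$ to $\operatorname{Ad}t$. In particular, the orbit of this point is exactly $\mathrm U(A)/\mathrm U(A)^\sigma$.*

*Proof.* Form the crossed product
$$E=A\oplus As,\qquad s^2=1,\quad sa=\sigma(a)s,$$
and define
$$(a+bs)^*=a^*-sb^*,\qquad \theta(a+bs)=a-bs.$$
Since $\sigma$ commutes with $*$ on $A$, the first formula respects the relations and is an anti-involution of $E$. It commutes with the automorphism $\theta$. Put $x^\dagger=\theta(x^*)$. Then $\Gamma=\{1,*,\theta,\dagger\}$ is a Klein four-group acting on $E$, and
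$$s^*=-s,\qquad\theta(s)=-s,\qquad s^\dagger=s.\tag{1}$$

*The simple factors.* Let $I$ be a $\Gamma$-stable ideal of $E$. Stability under $\theta$ gives $I=I_0\oplus I_0s$, where $I_0=I\cap A$. The ideal $I_0$ is stable under $*$ and under $\sigma=\operatorname{Ad}s$. So $I=0$ or $I=E$. In particular the radical of $E$ vanishes, and $\Gamma$ permutes the simple factors of $E$ transitively.

Choose one factor $\operatorname{End}_{\mathbb K}V$. Let $\Delta\subset\Gamma$ be its stabilizer and $\pi$ the projection onto it. Then $\pi$ commutes with $\Delta$.

*The model.* We apply (F2) to the elements of $\Delta$. If $*\in\Delta$, it is the adjoint map of a form $B$ on $V$. If $\theta\in\Delta$, it is conjugation by a semi-involution $J$. If $\dagger\in\Delta$, it is the adjoint map of a form $D$. Thus the five subgroups
$$\Delta=\Gamma,\quad\langle*\rangle,\quad\langle\theta\rangle,\quad\langle\dagger\rangle,\quad\{1\}$$
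give the structures of Lists 1, 2, 3, 4, 5.

When $\Delta=\Gamma$, the data are consistent by (F2). Indeed, the pairing $B(v,Jw)$ has adjoint map $\dagger$. The pairing $B(Jv,Jw)$, conjugated if $J$ is antilinear, has adjoint map $x\mapsto\theta(\theta(x)^*)=x^*$.

*The point.* Put $t=\pi(s)$. Since $t^2=1$, the space $V$ is the sum of the $(+1)$-eigenspace $Q_1$ and the $(-1)$-eigenspace $Q_2$. The operator $t$ inherits those equations in (1) that belong to $\Delta$:

- $t^*=-t$ says that $Q_1$ and $Q_2$ are $B$-isotropic;
- $JtJ^{-1}=-t$ says that $JQ_1=Q_2$;
- $t^\dagger=t$ says that $Q_1\perp_DQ_2$.

So $(Q_1,Q_2)$ is a point of the model with $m=\dim Q_1$.

*The group.* Let $\Gamma$ act on the group $E^\times$ through the commuting automorphisms $g\mapsto\theta(g)$ and $g\mapsto(g^*)^{-1}$. The fixed group is $\mathrm U(A)$. Since $\Gamma$ permutes the factors transitively, a fixed element is determined by its component in $\mathrm{GL}(V)$, and this component can be any $\Delta$-fixed element. The $\Delta$-fixed elements of $\mathrm{GL}(V)$ are those that preserve the structure. Hence $\pi:\mathrm U(A)\to G$ is an isomorphism, and
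$$\pi(\sigma(g))=\pi(sgs)=t\,\pi(g)\,t.\qquad∎$$

## 4. Orbits, embedding and $L^2$

Fix any model.

*Proof of (b).* Let $(Q_1,Q_2)$ and $(Q_1',Q_2')$ be points. Let $f:Q_1\to Q_1'$ be a linear isomorphism, assumed to preserve $D$ if $D$ is present. We extend it to an element $f\oplus f_2$ of $G$ by choosing $f_2:Q_2\to Q_2'$ as follows.

- In Lists 1 and 3, take $f_2=JfJ^{-1}$. The extension commutes with $J$. In List 1 it also preserves $B$, since all four subspaces are isotropic and $B(fv,Jfw)=B(v,Jw)$ for $v,w\in Q_1$.
- In List 2, take the contragredient of $f$ with respect to $B$.
- In List 4, take any isometry. One exists by (F3), since dimensions and signatures add.
- In List 5, take any isomorphism.

So there is one orbit if $D$ is absent. Otherwise the orbits are classified by the isometry class of the nondegenerate form $D|_{Q_1}$, and (F3) gives the stated description.

The operator $t$ of a point transforms $B,J,D$ into $-B,-J,D$, so it normalizes $G$. The stabilizer $H$ is the fixed group of $\operatorname{Ad}t$, so $G/H$ is symmetric.

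On $\operatorname{End}_{\mathbb K}V$ consider $\operatorname{Ad}t$ and, when present, $\operatorname{Ad}J$ and the negatives of the adjoint maps of $B$ and $D$. These commuting involutions preserve the nondegenerate form $\operatorname{tr}_{\mathbb R}(xy)$. The form is therefore nondegenerate on each joint eigenspace, and in particular on the tangent space
$$\{x\in\operatorname{Lie}G:\ txt=-x\}.$$
This gives an invariant pseudo-Riemannian metric on $G/H$.

If $J$ is absent, $G$ is classical by definition. Otherwise the commutant $C$ of $J$ is an eigenspace of $\operatorname{Ad}J$, so its trace form is nondegenerate and its radical is zero. Then $G$ is $C^\times$ or $\mathrm U(C)$, a product of classical groups by (F1) and (F2). ∎

*Proof of (c).* In Lists 1, 3 and 4, the subspace $Q_2$ equals $JQ_1$ or $Q_1^{\perp_D}$, and in List 1 the map $J$ preserves $\mathrm{Lag}(B)$. So in every list a point of $Y$ determines two subspaces of complementary dimensions that satisfy the condition in the table. The set $S$ is the subset of $Y$ where they are transversal.

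Locally, transversality is the nonvanishing of a real-analytic function, namely the determinant formed from real bases of the two subspaces. Hence $S$ is open and has full measure in each component of $Y$ that it meets. The union of these components is $X$. Signature is locally constant on $S$, so each orbit is open.

By (F3), $\widehat G$ is transitive on $Y$, and $Y$ is connected unless $B$ is present and symmetric bilinear. In that case, in List 1, $X$ is one or both components of $Y$, and $G^*$ is $\mathrm{SO}(B)$ or $\mathrm O(B)$. In List 2, the parity rule shows that $X$ consists of two of the four components, and $G^*=\{(g_1,g_2):\det g_1=\det g_2\}$. In each case $G^*$ is transitive on $X$. ∎

*Proof of (d).* Realize $L^2(X)$ as the space of square-integrable half-densities. This is the representation of $G^*$ unitarily induced from the trivial character of a point stabilizer, which is a parabolic subgroup. By (c), restriction to the open orbits decomposes it $G$-equivariantly into the spaces of square-integrable half-densities on the $G/H_i$. Division by the square root of the invariant volume density identifies these with $L^2(G/H_i)$. ∎

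This completes the proof of the theorem.

## 5. Complements

### The special series

Neretin's ten starred series, those with several orbits, can also be found without tables. In List 4 with $D$ Hermitian of signature $(p,q)$, the signatures of $D|_{Q_1}$ are plainly all $(r,m-r)$ with $0\le r\le p$ and $0\le m-r\le q$. List 1 is settled by the next statement.

**Proposition 3.** *Consider a model of List 1.*

1. *If $D$ is Hermitian, then $D(Jv,Jv)=\varepsilon D(v,v)$ for a fixed sign $\varepsilon$. If $\varepsilon=1$, there is one orbit. If $\varepsilon=-1$, all $m+1$ signatures occur.*
2. *If $B$ is symmetric bilinear, then $X\ne Y$ exactly when $D$ is alternating.*

*Proof.* Suppose that $v\in Q_1$ and $D(v,v)\neq0$. Write $Q_1=v\mathbb K\oplus P$ with $P\perp_Dv$, and put $Q_1'=(Jv)\mathbb K\oplus P$. This subspace is $B$-isotropic because $B(P,Jv)=0$, and it is complementary to $JQ_1'=v\mathbb K\oplus JP$. So exchanging $v$ for $Jv$ gives another point of $S$.

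For (1), consistency gives a constant $\varepsilon$. It is real because $D$ is Hermitian, and $\varepsilon^2=1$ because $J^2=\pm1$. If $\varepsilon=1$, then $D|_{Q_1}$ and $D|_{Q_2}$ have the same signature, which must be half that of $D$. If $\varepsilon=-1$, an exchange reverses any chosen sign in a diagonalization of $D|_{Q_1}$.

For (2), if $D$ is not alternating, then an exchange is possible, and it changes the component by (F3). If $D$ is alternating, then $S$ is a single orbit of $G\subset\mathrm O(B)\cap\mathrm{Sp}(D)\subset\mathrm{SO}(B)$, so it lies in one component. ∎

There are seven types of semi-involution, if we normalize $J^2=1$ for complex-linear $J$. Each gives one series with $D$ Hermitian and $\varepsilon=-1$. With the three Hermitian series of List 4, these are the ten starred series. In the numbering of [N], the series with $X\ne Y$ are 4, 7, 12, 31 and 33.

### Remarks

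These are not needed for the proof.

**Exact groups.** Each classical group is $\mathrm U(A)$ for $A=\operatorname{End}W$ or $A=\operatorname{End}W\times(\operatorname{End}W)^{\rm op}$. The involutions defining the 54 series are the exchange of two factors, the inverse adjoint on $\mathrm{GL}(W)$, and conjugation by a linear or antilinear similitude with scalar square. All of these extend to $A$, or to $A\times A$ in the first case. So Proposition 2 applies to the listed spaces directly, with no change of centre, covering or components.

**The number 54.** Lists 2, 3 and 4 have seven types each, and List 5 has three. A type in List 1 is given by the types of $B$ and $J$ and the consistency constant of $B$. This constant is a sign, except that it can be rescaled to $1$ when $B$ is bilinear and $J$ is antilinear. This gives $8$ types over $\mathbb R$, $8$ over $\mathbb H$ and $6+8$ over $\mathbb C$. The total is $30+7+7+7+3=54$.

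**One overgroup.** In the setting of §3, the five entries of the column $\widehat G$ are all the same group, $\mathrm U(E)$. A factor of $E$ preserved by $*$ contributes $\mathrm U(B)$, and a pair of factors exchanged by $*$ contributes $\mathrm{GL}(V)$.

**Example.** Let $A=\operatorname{End}_{\mathbb R}W$ and $\sigma=\operatorname{Ad}u$, where $u^2=\pm1$ and $u^*=\pm u$. Then $z=us$ is central in $E$ and $z^2=u^2$. If $u^2=-1$, then $E=A\otimes\mathbb C$ is simple, and we are in List 1. This is how $\mathrm{Sp}(2k,\mathbb R)/\mathrm U(k)$ acquires the overgroup $\mathrm{Sp}(2k,\mathbb C)$. If $u^2=1$, then $E=A\times A$, and we are in List 2 if $u^*=-u$ and in List 4 if $u^*=u$.
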